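# Sakuma–Weeks triangulations for all cone angles and all real slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesebro showed that the hyperbolic structure of a 2-bridge link is given by the unique root of a Farey-recursive polynomial at which all Sakuma–Weeks tetrahedra are positively oriented. We prove an existence and uniqueness theorem that extends this to every pair of cone angles along the two tunnels. We also determine all positively oriented solutions for every irrational slope. This proves Chesebro's conjecture on limits of geometric roots. It also gives an exact sign test for two parabolics to generate a discrete free group.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane. For $x\in\mathbb C^*$ put
$$\Gamma_x=\left\langle \begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}1&0\\-1/x&1\end{pmatrix}\right\rangle ,$$
and let $\mathcal R\subset\mathbb C^*$ be the Riley slice in this coordinate. A rational $r\in(0,1)$ is *hyperbolic* if it is not of the form $1/q$ or $1-1/q$. Equivalently, the 2-bridge link $L_r$ is hyperbolic.

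### Previous results

Guéritaud and Futer [GF] proved that the Sakuma–Weeks triangulation [SW] of a hyperbolic $L_r$ is geometric. Chesebro [Ch] expressed its shapes as rational functions $\mathcal Z(e_j)$ of $x$, built from polynomials $\mathcal Q(p/q)$. His main theorem says that for hyperbolic $r<1/2$ exactly one root of $\mathcal Q(r)$ has all its shapes in $\mathbb H$. This *geometric root* gives the complete structure. He uses [GF] for existence and Mostow–Prasad rigidity for uniqueness.

Akiyoshi, Sakuma, Wada and Yamashita [ASWY, Preface] announced a family of cone structures on $S^3-L_r$ with arbitrary angles in $[0,2\pi]$ along the two tunnels. Lee and Sakuma [LS, §9] sketched an approach by angle structures. Elzenaar [El] recently gave a short proof that the deformation exists for a single tunnel.

Geometric triangulations along these deformations are obtained in [Ch] for the cusp groups of slopes $1/3$ and $1/4$, and for Heckoid orbifolds of slopes $1/2$ and $2/5$. Decompositions of general Heckoid orbifolds, which form a discrete set of angles, are announced in [Ch] and [C+].

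For irrational slopes, Guéritaud [Gu] triangulated the cores of punctured-torus groups. For the Riley slice, [Ch] makes the conjecture stated below as Corollary E.

### Definitions

A *Markoff map* [Bo] is a function $\phi:\mathbb Q\cup\{\infty\}\to\mathbb C$ with the following properties. Its values on each Farey triangle satisfy $a^2+b^2+c^2=abc$. Its values $a,b$ on a Farey edge and $c,d$ at the two opposite vertices satisfy
$$c+d=ab,\qquad\text{and hence}\qquad cd=a^2+b^2. \tag{1}$$
Any solution on one triangle extends uniquely. The nonzero Markoff maps form a smooth complex surface.

The *ladder* of $\lambda\in(0,1)$ is the sequence $e_0=[0,1]\supset e_1\supset\cdots$ of Farey intervals containing $\lambda$ in their interior. If $\lambda$ is rational, it terminates with the interval $e_m$ whose mediant is $\lambda$. The endpoints of the $e_j$ are the *left* and *right vertices*. The *ends* are $\infty$ and, when it is rational, $\lambda$.

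Write $a_j,b_j$ for the values of $\phi$ at the left and right endpoints of $e_j$. Write $d_j$ for its value at the mediant and $c_j$ for its value at the other opposite vertex. The *shapes* are
$$z_j=-(a_j/b_j)^2 .$$
Let $Q_\pm=\{\operatorname{Re}z>0,\ \pm\operatorname{Im}z>0\}$.

**Definition.** A Markoff map is *$\lambda$-admissible* if

- it sends left vertices into $Q_-$ and right vertices into $Q_+$;
- $\phi(\infty)\in[0,2]$, and $\phi(\lambda)\in[0,\infty)$ if $\lambda$ is rational.

For $x\in\mathbb H$, take $\eta\in Q_-$ with $x=\eta^{-2}$. Let $\phi_x$ be the Markoff map with values $0,\eta,i\eta$ at $\infty,0,1$. Comparing recursions gives
$$\phi_x(p/q)=i^p\eta^q\,\mathcal Q(p/q)(x),\qquad \mathcal Q(p/q)(0)=1. \tag{2}$$
So, by the formulas of [Ch], $z_j=\mathcal Z(e_j)(x)$, and the element $S_s\in\Gamma_x$ of slope $s$ has trace $2-\phi_x(s)^2$. Put
$$P_\lambda=\{x\in\mathbb H:\phi_x\text{ is }\lambda\text{-admissible}\}.$$

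### New results

Let $D_r=[0,2]\times[0,\infty)$, with $(0,0)$ removed if $r$ is not hyperbolic.

**Theorem A.** Let $r\in(0,1)$ be rational and $(u,v)\in D_r$. There is exactly one $r$-admissible Markoff map with $\phi(\infty)=u$ and $\phi(r)=v$. It is a simple solution of these two equations and depends real-analytically on $(u,v)$. All its shapes lie in $\mathbb H$, except that $z_0=1$ if $u=0$ and $z_m=1$ if $v=0$.

Chesebro's theorem concerns the single point $(u,v)=(0,0)$. Our proof is elementary and uses neither [GF] nor Mostow–Prasad rigidity.

**Theorem B.** Let $r$ be hyperbolic and $\theta_\pm\in[0,2\pi]$. Take $u=2\cos(\theta_-/4)$ and $v=2\cos(\theta_+/4)$ in Theorem A. Take a pair of ideal tetrahedra for each shape $z_j\ne1$, and one convex drum for each angle less than $2\pi$. These glue to a complete hyperbolic cone manifold with totally geodesic, possibly empty, boundary. Its interior is $S^3-L_r$. It is singular only along the upper and lower tunnels, with cone angles $\theta_-$ and $\theta_+$. Angle $0$ means that the tunnel is deleted and becomes a cusp.

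When $u=0$, the map in Theorem A is $\phi_x$ for a point $x=x(r,v)$.

**Theorem C.** The sets $P_\lambda$, $0<\lambda<1$, are pairwise disjoint.

1. For rational $r$, the set $P_r$ is the embedded analytic arc $v\mapsto x(r,v)$. The part $v>2$ is the pleating ray of slope $r$, and $x(r,2)$ is its cusp. For hyperbolic $r<1/2$, the point $x(r,0)$ is the geometric root.
2. For irrational $\lambda$,
$$P_\lambda=\{x\in\mathbb H: z_j\in\mathbb H\text{ for all }j\geq1\}.$$
This set consists of the pleating ray of slope $\lambda$ and exactly one further point $\mathfrak z(\lambda)$. That point lies on $\partial\mathcal R$, and $\Gamma_{\mathfrak z(\lambda)}$ is geometrically infinite.
3. If rationals $r_n$ converge to an irrational $\lambda$ and $v_n\in[0,2]$, then $x(r_n,v_n)\to\mathfrak z(\lambda)$.

The **sign test** for $x\in\mathbb H$ starts with the interval $[0,1]$ and repeats the following step. Let $s$ be the mediant of the current interval. If $\phi_x(s)\in Q_-$, replace the left endpoint by $s$. If $\phi_x(s)\in Q_+$, replace the right endpoint by $s$. Otherwise stop. We say $x$ *passes* if the test never stops, or stops with $\phi_x(s)\in[2,\infty)$.

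**Theorem D.** For $x\in\mathbb H$, the group $\Gamma_x$ is discrete and free of rank two if and only if $x$ passes the sign test.

Suppose $e_j$ has endpoints $p/q$ and $p'/q'$ with $q<q'$. Chesebro's *thick region* $\mathcal U_{e_j}$ is the component of $\{x\in\mathbb H:z_j\in\mathbb H\}$ that contains the geometric root for $(p+2p')/(q+2q')$.

**Corollary E** (Chesebro's golden link conjecture and its general form)**.** Let $\lambda\in(0,1/2)$ be irrational. The geometric roots of any hyperbolic $r_n\to\lambda$ converge to $\mathfrak z(\lambda)$. This point gives a geometrically infinite Kleinian group, and it is the unique point of $\bigcap_{j\ge1}(\mathcal U_{e_j}-\mathcal R)$. If $\lambda=(3-\sqrt5)/2$, its shapes $z_j$ converge to $e^{i\pi/3}$.

The existence of cone structures with one singular tunnel is already in [El]. What Theorem B adds is a geometric decomposition at every angle, with both angles varying independently. We do not treat the Ford domains described in [ASWY].

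### Results and ideas used

For Theorems C and D we use the following. Closures are taken in $\mathbb C^*$.

**(R1)** [OM] The set $\overline{\mathcal R}$ consists of those $x$ for which $\Gamma_x$ is discrete and free of rank two. The set $\overline{\mathcal R}\cup\{0\}$ is a closed Jordan disc with interior $\mathcal R\cup\{0\}$.

**(R2)** [KS], [KoS, Theorems 2.4 and 3.1] Pleating coordinates give a homeomorphism $\mathcal R\cap\mathbb H\to(0,1)\times(0,\infty)$. The fibres of the first coordinate are the pleating rays. The ray of rational slope $r$ is the component of $\{\operatorname{tr}S_r\in\mathbb R,\ |\operatorname{tr}S_r|>2\}$ that tends to $0$ with argument $\pi r$. Its other end is a cusp on $\partial\mathcal R$.

The relevance of the sign of $\operatorname{Im}\operatorname{tr}^2$ ("handedness") to layered triangulations comes from Guéritaud; see [GS]. Lemma 4 is Bowditch's growth argument. The monotone quantity of §3 is in the spirit of Neumann–Zagier [NZ] and Choi [Cho]. The side vectors $a/bc$ in §4 are Jørgensen's complex probabilities [ASWY], and the use of drums follows [Ch].

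## 2. Admissible maps

We omit the index $j$ when it is clear. The symmetry $\phi\mapsto\overline{\phi(1-\cdot)}$ interchanges left and right, so we often treat only one side.

A nonzero Markoff map does not vanish at two adjacent vertices. If also $u=\phi(\infty)\in[0,2]$, it is not real on any triangle. Otherwise it would be real everywhere, and $u^2+(a_0^2+b_0^2-ua_0b_0)=0$ would force $u=a_0=b_0=0$.

Let $T_j$ be the triangle carrying $a_j,b_j,c_j$, and $T_{j+1}$ the one carrying $a_j,b_j,d_j$. Call $e_j$ a *hinge* if one of its opposite vertices is a left vertex and the other is a right vertex. An irrational ladder has infinitely many hinges. A rational ladder has a hinge exactly when its slope is hyperbolic.

Let $s$ be a left vertex, belonging to $e_i,\dots,e_{i+k-1}$. Let $y_1,\dots,y_k$ be the values at the right endpoints of these edges. Put $y_0=c_i$ and $y_{k+1}=d_{i+k-1}$; these are values at left vertices or ends. We have $y_{l-1}+y_{l+1}=\phi(s)y_l$. Multiply by $\bar y_l$, take imaginary parts and sum:
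$$\operatorname{Im}\phi(s)\sum_{l=1}^k|y_l|^2=-\operatorname{Im}(\bar y_0y_1)-\operatorname{Im}(\bar y_{k+1}y_k). \tag{3}$$
Each of $(y_0,y_1)$ and $(y_{k+1},y_k)$ is either a pair $(a_j,b_j)$ or begins with the value at an end.

For an admissible map, let $\psi\in(-\pi/2,\pi/2)$ denote the argument of a value, with $\psi=0$ at the ends. Put
$$w_j=\psi(b)-\psi(a)\in(0,\pi),\qquad \sigma_j=\psi(c)+\psi(d)-\psi(a)-\psi(b).$$
Call $e_j$ *degenerate* if $cd=0$. This happens only next to an end with value $0$. In that case $b=ia$, $w_j=\pi/2$ and $z_j=1$.

**Lemma 1.** For an admissible map, every nondegenerate edge satisfies $|\sigma_j|<w_j<\pi/2$. In particular $z_j\in\mathbb H$.

*Proof.* The number $\sigma_j$ is an argument of $cd/ab=a/b+b/a$, which is a positive combination of $e^{\pm iw_j}$.

Suppose $w_j\ge\pi/2$. Then $|\sigma_j|\ge w_j$. If $\psi(c)$ and $\psi(d)$ both lay in $[\psi(a),\psi(b)]$, they would both equal $\psi(a)$ or both equal $\psi(b)$. Then $b=(c+d)/a$ or $a=(c+d)/b$ would be real, which is false. So one of them lies outside this interval. It is not at an end, and therefore $w_{j-1}>w_j$ or $w_{j+1}>w_j$.

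That neighbouring edge has $w>\pi/2$, so it is nondegenerate and the argument repeats. Hence the ladder is infinite, and $w_i>\pi/2$ for all large $i$. At a hinge with large index we then have $|\sigma_i|=|w_{i+1}-w_{i-1}|<\pi/2$. This contradicts $|\sigma_i|\ge w_i$.

So $w_j<\pi/2$, and $a/b+b/a$ has an argument in $(-w_j,w_j)$. Since $|\sigma_j|<3\pi/2$, that argument is $\sigma_j$. Finally, $\arg z_j=\pi-2w_j$. ∎

**Lemma 2.**

(a) At a hinge of an admissible map, $M=\max(|a|,|b|,|c|)\ge1/13$.

(b) Let $\phi_n$ be admissible maps, possibly for different slopes. Suppose their values on some triangles of their ladders converge to a nonzero triple. If $s_n$ is a left or right vertex of the $n$th triangle, then $\phi_n(s_n)\not\to0$.

*Proof.* (a) Say $c$ is left and $d$ is right, and assume $M\le1$. Then $|d|\le2M$. All values on the ladder have nonnegative real part. So (1) at $e_j$, $e_{j-1}$ and $e_{j+1}$ gives
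$$\operatorname{Re}c\le|ab|,\qquad \operatorname{Re}a\le|cb|,\qquad \operatorname{Re}b\le|ad|.$$
Using $|z|^2=2(\operatorname{Re}z)^2-\operatorname{Re}z^2$ and the Markoff equation,
$$M^2\le|a|^2+|b|^2+|c|^2\le12M^4+M^3\le13M^3 .$$

(b) Suppose $s_n$ is left and $\phi_n(s_n)\to0$. Along a subsequence, the consecutive values $y_l$ near the triangle converge to $Y,\pm iY,-Y,\mp iY,\dots$ with $Y\neq0$. If $k\ge2$, four consecutive limits lie in the closed right half-plane. If $k=1$, the limits of $y_0$ and $y_2$ are opposite and lie in $\overline{Q_-}$. Both are impossible. ∎

**Lemma 3.** Let $\lambda_n\to\lambda\in(0,1)$, and let $\phi\neq0$ be a pointwise limit of $\lambda_n$-admissible maps. If $\lambda$ is rational, assume $(\phi(\infty),\phi(\lambda))\in D_\lambda$. Then $\phi$ is $\lambda$-admissible.

*Proof.* Each edge of the ladder of $\lambda$ belongs to the ladder of $\lambda_n$ for large $n$. So $a_j\in\overline{Q_-}$ and $b_j\in\overline{Q_+}$. These values are nonzero by Lemma 2(b), and $\operatorname{Re}(\bar a_jb_j)\ge0$ by Lemma 1.

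Suppose $\phi(s)$ is real at a left vertex. Both terms on the right of (3) are nonpositive, so both vanish. If $y_0\ne0$, then $\bar y_0y_1>0$, so $y_0$ and $y_1$ are real. Then $\phi$ is real on a triangle, which is impossible. Hence $y_0=0$, and likewise $y_{k+1}=0$. Thus both ends have value $0$ and are adjacent to $s$. So $\lambda$ is not hyperbolic, and this case is excluded from $D_\lambda$.

Therefore $\operatorname{Im}a_j<0<\operatorname{Im}b_j$. Now $\operatorname{Re}(\bar a_jb_j)\ge0$ forces $\operatorname{Re}a_j\operatorname{Re}b_j>0$. ∎

Call $e_j$ *escaping* if $|a_j|>2$ and $|b_j|>2$.

**Lemma 4.** Let $\phi$ be any Markoff map with $|\phi(\infty)|\le2$, and fix a ladder.

(a) At an escaping edge, $|d|\ge|c|$ and $|d|>\max(|a|,|b|)$. Hence all later edges are escaping.

(b) If no edge is escaping, then $|a|,|b|,|c|,|d|\le14$ at every hinge.

*Proof.* (a) At the first escaping edge, $|c|\le2$. At each later edge, by induction, $|c|$ is less than the modulus of the value that replaced it. In both cases $|c|\le|ab|/2$, so $|d|\ge|ab|/2$.

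(b) Say $c$ is left and $d$ is right. Each of the pairs $(c,b)$, $(a,b)$, $(a,d)$ contains a value of modulus at most $2$. So $T_j$ or $T_{j+1}$ carries two such values. Its third value has modulus less than $6$ by the Markoff equation. Then (1) bounds the fourth. ∎

## 3. A monotone quantity and the proof of Theorem A

On the strip $0<\operatorname{Im}\zeta<\pi/2$, the function $F(\zeta)=\log(1+e^{2\zeta})$ satisfies $\operatorname{Im}F'>0$. For an admissible map put $\zeta_j=\log b_j-\log a_j$, using principal logarithms. At a nondegenerate edge, Lemma 1 shows that $\zeta_j$ lies in the strip and
$$\log c+\log d-2\log a=F(\zeta_j). \tag{4}$$

Let $h$ be a complex function on the vertices of the ladder. Write $h_a,h_b,h_c,h_d$ for its values around $e_j$, and put $\Delta_j=h_b-h_a$. Write $[p,q]=\operatorname{Im}(\bar pq)$.

Let $E_j$ be twice the signed area of the triangle $h(T_j)$, with the vertices of $T_j$ taken in decreasing order. Then
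$$E_j=-[\Delta_j,h_c-h_a],\qquad E_{j+1}=[\Delta_j,h_d-h_a].$$
Also $E_j=\pm[\Delta_{j-1},\Delta_j]$ whenever both edges exist. We use two choices of $h$, and in each case (4) shows that $E_{j+1}\ge E_j$ at nondegenerate edges.

If $h=\dot\phi/\phi$ for a tangent vector $\dot\phi$, then
$$E_{j+1}-E_j=|\Delta_j|^2\operatorname{Im}F'(\zeta_j). \tag{5}$$
If $h=\log\phi-\log\phi^*$, where $\phi$ and $\phi^*$ both satisfy (4), then
$$E_{j+1}-E_j=|\Delta_j|^2\int_0^1\operatorname{Im}F'(\zeta^*_j+t\Delta_j)\,dt. \tag{6}$$

**Proposition 5.** The map $\Pi(\phi)=(\phi(\infty),\phi(r))$ is a local biholomorphism at every $r$-admissible $\phi$ with $\Pi(\phi)=(u,v)\in D_r$.

*Proof.* Let $\dot\phi\in\ker d\Pi$ and $h=\dot\phi/\phi$. Consider only those $T_j$ on which $\phi$ has no zero. By (5), the corresponding sequence $E_j$ is nondecreasing. We show that its first term is nonnegative and its last is nonpositive.

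If $u=0$, differentiating the Markoff equation gives $\Delta_0=0$. So the first term is $E_1=0$.

If $u>0$, put $t=b_0/a_0$ and $K=|t|+|t|^{-1}\ge2$. Differentiating gives $(2/t-u)h_a+(2t-u)h_b=0$. Hence $h_a=k(2t-u)$ and $h_b=-k(2/t-u)$ for some $k\in\mathbb C$, and
$$E_0=[h_b,h_a]=2|k|^2\sin w_0\,(uK-4\cos w_0).$$
The Markoff equation reads $t+1/t=u-u^2/(a_0b_0)$, and $\operatorname{Re}(a_0b_0)>0$. Taking real parts gives $K\cos w_0<u$. Since $\cos w_0\ge0$,
$$4\cos w_0\le K^2\cos w_0<uK.$$
So $E_0\ge0$, with equality only if $\dot\phi$ vanishes on $T_0$, and hence everywhere.

The same computation applies at the other end. It gives $E_m=0$ if $v=0$. If $v>0$, it gives $E_{m+1}=-[h_b,h_a]\le0$, with equality only if $\dot\phi=0$.

Thus all the $E_j$ vanish, and $\dot\phi=0$ unless $u=v=0$. In that case $r$ is hyperbolic, so $m\ge2$, and (5) gives $\Delta_1=0$. Together with $\Delta_0=0$, this gives $h(0)=h(1)=h(1/2)$. But (1) gives $h(1/2)=h(0)+h(1)$. So again $\dot\phi=0$. ∎

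**Proof of Theorem A.** Let $X$ be the set of $r$-admissible maps in $\Pi^{-1}(D_r)$. The quadrant conditions are open, so $\Pi:X\to D_r$ is a local homeomorphism.

*The map is proper.* Suppose $\phi_n\in X$ and $\Pi(\phi_n)$ converges in $D_r$. If one of $a_0,b_0$ tended to infinity along a subsequence, so would the other, by the Markoff equation. Lemma 4(a) would then give $\phi_n(r)\to\infty$. So a subsequence of $\phi_n$ converges. Its limit is nonzero: either an end value is nonzero, or $r$ is hyperbolic and Lemma 2(a) applies. By Lemma 3 the limit lies in $X$.

Since $D_r$ is connected, all fibres have the same finite cardinality.

*The cardinality is one.* Take $u=0$ and let $v\to\infty$. An admissible map then has values $\eta,i\eta$ at $0,1$. Write $r=p/q$. By (2), $\phi(r)$ is a polynomial in $\eta$ with leading term $i^p\eta^q$. So the $q$ solutions of $\phi(r)=v$ tend to infinity in $q$ distinct directions. One of these directions is $\arg\eta=-\pi r/2$.

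Along that branch, the argument at a left or right vertex $p'/q'$ tends to $\frac\pi2(p'-q'r)$. We have $0<|p'-q'r|<1$, with the sign required by the quadrant conditions. So this branch is admissible for large $v$.

Conversely, suppose a branch with $\arg\eta\to-\pi t/2$, $t\in[0,1]$, is admissible for a sequence $v\to\infty$. By (2), $d_j=a_jb_j(1+o(1))$. Both $\psi(d_j)$ and $\psi(a_j)+\psi(b_j)$ lie in $(-\pi/2,\pi/2)$, so their difference tends to $0$. By induction along the ladder, the argument at $p'/q'$ tends to $\frac\pi2(p'-q't)$. At the end $r$ this gives $t=r$.

So $\Pi:X\to D_r$ is bijective. Proposition 5 gives simplicity and analyticity, and Lemma 1 gives the statement about shapes. ∎

**Proof of disjointness and of Theorem C(1).** If $x\in P_\lambda$, the sign test produces exactly the ladder of $\lambda$. So $x$ determines $\lambda$.

By Proposition 5, $P_r$ is an embedded analytic arc along which $\frac{d}{dx}\phi_x(r)\ne0$. Its part $v>2$ is therefore open and closed in the locus of (R2). By the proof above, it tends to $0$ with argument $\pi r$. So it is the pleating ray, and $x(r,2)$ is the cusp.

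Finally, $x(r,0)$ is a root of $\mathcal Q(r)$ with $z_1,\dots,z_{m-1}\in\mathbb H$. So it is the geometric root. ∎

## 4. Proof of Theorem B

Each $T_j$ determines an ideal triangulation of the four-punctured sphere, with two edges of each of its three slopes. Between the spheres for $T_j$ and $T_{j+1}$ lies a layer of two ideal tetrahedra [SW, GF]. We label edges by the value of $\phi$ at their slope. Each tetrahedron of the layer contains both $a$-edges, both $b$-edges, one $c$-edge and one $d$-edge.

We give every piece horospherical cross-sections with the following property.

$(*)$ In a face with edge labels $p,q,s$, the horocyclic arc opposite $p$ has length $|p/qs|$.

**Tetrahedra.** Let $e_j$ be nondegenerate. By Lemma 1, the vectors $a^2$, $b^2$ and $cd=a^2+b^2$ form a triangle with opposite angles
$$w-\sigma,\qquad w+\sigma,\qquad \pi-2w .$$
Use these as the dihedral angles at the $a$-edges, the $b$-edges, and the $c$- and $d$-edges respectively. This is the tetrahedron of shape $z_j$. Scale the triangle by $1/|abc|$ at the ends of the $c$-edge and by $1/|abd|$ at the ends of the $d$-edge. Then $(*)$ holds.

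**Drums.** We describe the lower drum, with $(a,b)=(a_m,b_m)$. The upper drum is built in the same way from $(a_0,b_0,u)$.

First let $0<v<2$. Put $\delta=\theta_+/2\in(0,\pi)$ and $\kappa=2\cot(\delta/2)$. The function $\sinh$ maps $\{\operatorname{Re}>0,\ |\operatorname{Im}|<\pi/2\}$ bijectively onto the right half-plane. So
$$a=\kappa\sinh\tfrac{\ell-i\tau}2\qquad\text{with }\ell>0,\ 0<\tau<\pi .$$
As a quadratic in $b$, the Markoff equation has roots $\kappa\sinh\frac{\ell-i\tau\pm i\delta}2$. Since $\operatorname{Im}b>0$, the sign is $+$ and $\tau<\delta$.

In the upper half-space model put $A_k=e^{-ik\delta}$ and $B_k=e^{\ell-i\tau}A_k$. Take the angular coordinate about the axis $(0,\infty)$ modulo $2\delta=\theta_+$, so that $k\in\mathbb Z/2$. The *shell* is the union of the four ideal triangles $A_kA_{k+1}B_k$ and $B_{k-1}B_kA_k$.

In the Klein model with vertical axis, the $A_k$ and the $B_k$ lie on two horizontal circles. A horizontal plane between these circles cuts the shell in segments parallel to the chords $A_kA_{k+1}$ and $B_kB_{k+1}$. Their normals have directions $(k+\frac12)\delta$ and $\tau+(k+\frac12)\delta$, measured clockwise. So the section turns alternately by $\tau>0$ and $\delta-\tau>0$. The axis lies strictly on the inner side of each segment, because the vertices of each triangle are within angle $\delta/2<\pi/2$ of its normal.

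Thus each section bounds a convex quadrilateral about a cone point. The union of these quadrilaterals is the *drum*. It has two heads, which are totally geodesic bigons perpendicular to the axis.

Label the edges $A_kB_k$ by $a$, the edges $A_{k+1}B_k$ by $b$, and the edges of the heads by $v$. The Möbius map $e^{2\xi}\mapsto(i/\kappa)\coth\xi$ sends $A_0$ to $\infty$. By the identity $\coth\xi-\coth\xi'=\sinh(\xi'-\xi)/(\sinh\xi\sinh\xi')$, the images of $A_1,B_0,B_{-1},A_{-1}$ have successive differences
$$\frac b{av},\qquad\frac v{ab},\qquad\frac a{bv}. \tag{7}$$
These have sum $1$ and arguments $w$, $-\psi(a)-\psi(b)$, $-w$. So the dihedral angles of the drum are
$$w\ \text{ at the $v$-edges},\qquad \pi-2\psi(b)\ \text{ at the $a$-edges},\qquad \pi+2\psi(a)\ \text{ at the $b$-edges}.$$
The symmetries $z\mapsto e^{-i\delta}z$ and $z\mapsto B_0/z$ preserve labels and act transitively on the four vertices. So (7) also gives $(*)$.

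If $v=2$, then $b=a+2i$. Put $A_k=k$ and $B_k=k+ia/2$, cone the shell triangles to $\infty$, and divide by $z\mapsto z+2$. The map $z\mapsto-1/(2z)$ again gives (7), so the same conclusions hold.

**Gluing when $u,v>0$.** The last sphere, cut along its two edges of slope $r$, is an annulus triangulated like the shell. Glue the lower drum to it, preserving labels. Glue the upper drum to the first sphere in the same way.

By $(*)$, the horospherical sections match across all faces. So there is no shearing along edges, and the metric is complete. The total angle around an edge whose slope is a left vertex is, in the notation of (3),
$$\big[\pi-2\psi(y_1)+2\psi(y_0)\big]+2\sum_{l=1}^k\big[2\psi(y_l)-\psi(y_{l-1})-\psi(y_{l+1})\big]+\big[\pi-2\psi(y_k)+2\psi(y_{k+1})\big].$$
The first and last terms each come from a tetrahedron or a drum. The sum telescopes to $2\pi$. Right vertices are symmetric.

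At a boundary edge the total angle is $w+w+(\pi-2w)=\pi$. So the boundary is totally geodesic.

**Gluing when $u$ or $v$ is zero.** Say $v=0$. Omit the last layer and the lower drum. Fold the sphere of $T_m$ along its $c$-edges, as in [SW]. Since $|a|=|b|$, the horocycles still match.

The telescoping identity remains true formally, with $\psi=0$ at $r$ and $w_m=\pi/2$. The omitted terms are:

- $0$ at a $c$-edge;
- $2(w-\sigma)+\pi-2\psi(b)$ at an $a$-edge;
- $2(w+\sigma)+\pi+2\psi(a)$ at a $b$-edge.

The last two add to $3\pi$. So the actual angles at an $a$-edge and a $b$-edge add to $\pi$. The fold identifies both $a$-edges and both $b$-edges to a single edge, whose angle is therefore $2\pi$.

The case $u=0$ is the same. The two modifications are independent, since $e_0$ and $e_m$ have no common endpoint when $r$ is hyperbolic.

**Topology.** With two folds, the complex is the Sakuma–Weeks triangulation of $S^3-L_r$. In the other cases the layers form a thickened four-punctured sphere. It may be pinched along edges that lie in the interior of the attaching annulus of a drum, which does not affect the homeomorphism type after gluing.

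A drum is a 2-handle attached along the curve of slope $r$ or $\infty$, and its axis is the cocore. The cocore is deleted when the angle is $0$. A fold is equivalent to attaching the same 2-handle, with the identified edge as cocore [SW, Lemma II.2.5]. This is the standard description of $S^3-L_r$, in which the two cocores are the tunnels. ∎

## 5. Irrational slopes and the sign test

In Lemma 6 and Proposition 7, $\lambda$ is irrational.

**Lemma 6.** $P_\lambda=\{x\in\mathbb H:z_j\in\mathbb H\text{ for all }j\ge1\}$.

*Proof.* Lemma 1 gives one inclusion. For the other, put $t_j=b_j/a_j$, so that $t_j\in Q_+\cup(-Q_+)$ for $j\ge1$. We have $t_0=i$ and $t_1\in\{i\eta,1/\eta\}\subset Q_+$.

Suppose $\arg t_{j-1}\in(0,\pi/2]$ and $t_j\in Q_+$. By (1), one of the following holds:
$$t_{j+1}t_{j-1}=1+t_j^2,\qquad t_{j+1}t_{j-1}=(1+t_j^{-2})^{-1},\qquad t_{j+1}/t_{j-1}=(t_j+t_j^{-1})^{\pm1}.$$
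The first two right-hand sides lie in $\mathbb H$, and the third has positive real part. In each case $t_{j+1}$ has an argument in $(-\pi/2,\pi)$, so $t_{j+1}\in Q_+$.

Thus $\arg t_j\in(0,\pi/2]$ for all $j$. Now (3) and its mirror image give $\operatorname{Im}a_j<0<\operatorname{Im}b_j$. Together with the bound on $\arg t_j$, this gives $a_j\in Q_-$ and $b_j\in Q_+$. ∎

**Proposition 7.** Exactly one point $\mathfrak z(\lambda)$ of $P_\lambda$ has no escaping edge. It satisfies Theorem C(3) and lies on $\partial\mathcal R$.

*Proof.* *Uniqueness.* Let $x$ and $x^*$ be two such points, and take $h=\log\phi_x-\log\phi_{x^*}$. Then $\Delta_0=0$, so $E_1=0$. By (6), the sequence $E_j$ is nondecreasing.

Let $j$ run through the hinges. By Lemmas 4(b) and 2, the values of both maps on $T_j$ are bounded above and bounded away from $0$. So $\zeta_i$, $\zeta_i^*$ and $\Delta_i$ are bounded for $i\in\{j-1,j\}$. Hence the monotone sequence $E_j$ is bounded, and its increments tend to $0$.

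Suppose $|\operatorname{Im}\Delta_i|\ge\varepsilon>0$ for infinitely many of these $i$. Then the middle third of the segment from $\zeta_i^*$ to $\zeta_i$ stays in a compact subset of the open strip. So the increments (6) are bounded below, a contradiction.

Thus, along the hinges, $\Delta_{j-1}$ and $\Delta_j$ are bounded and their imaginary parts tend to $0$. It follows that $E_j=\pm[\Delta_{j-1},\Delta_j]\to0$. By monotonicity every $E_j$ is $0$. Then (6) gives $\Delta_1=0$, and so $x=x^*$.

*Existence and convergence.* Let $r_n\to\lambda$ and $v_n\in[0,2]$. By Lemma 4(a), the point $x(r_n,v_n)$ has no escaping edge in the ladder of $r_n$. In particular $|\eta_n|\le2$.

Any subsequential limit of the corresponding Markoff maps is nonzero, by Lemma 2(a) at the first hinge of $\lambda$. It is $\lambda$-admissible by Lemma 3, and it has no escaping edge. This proves existence, and uniqueness then gives convergence. Taking $v_n=2$ shows that $\mathfrak z(\lambda)\in\partial\mathcal R$. ∎

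The next two lemmas control the sign test.

**Lemma 8.** Suppose (1) holds with $a\in Q_-$, $b\in Q_+$, $|a|,|b|\ge2$ and $|d|\ge|c|$. Then $\operatorname{Re}d>0$.

*Proof.* Write $a=a'-ia''$, $b=b'+ib''$, $c=c'+ic''$ and $d=d'+id''$. Put
$$p=\operatorname{Re}(ab)=a'b'+a''b''>0.$$
Suppose $d'\le0$. Then $c'=p+|d'|$, so $|d|\ge|c|$ gives $d''^2\ge p^2+c''^2$. Hence $|ab|\le|p+ic''|+|d''|\le2|d''|$. Also
$$\operatorname{Im}(cd)=pd''+|d'|(d''-c''),$$
and $d''-c''$ has the sign of $d''$. So $|\operatorname{Im}(cd)|\ge p|ab|/2$.

On the other hand, $\operatorname{Im}(cd)=2b'b''-2a'a''$. Since $p\ge|a|\min(b',b'')$,
$$0<2b'b''\le2p|b|/|a|\le p|ab|/2.$$
The same bounds hold for $2a'a''$. So $|\operatorname{Im}(cd)|<p|ab|/2$, a contradiction. ∎

**Lemma 9.** Let $y_1,y_2,\dots$ be the values of a nonzero Markoff map at an infinite sequence of consecutive neighbours of $s$. If they all lie in $\overline{Q_+}$, or all in $\overline{Q_-}$, then $\phi(s)\in[2,\infty)$.

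*Proof.* Suppose $\phi(s)\in[-2,2)$. Then every nonzero real solution of $f_{l-1}+f_{l+1}=\phi(s)f_l$ changes sign. But $\operatorname{Re}y_l+|\operatorname{Im}y_l|$ is a nonzero, nonnegative solution.

Suppose $\phi(s)\notin[-2,2]$. Write $\phi(s)=\mu+1/\mu$ with $|\mu|>1$, and $y_l=\alpha\mu^l+\beta\mu^{-l}$. The Markoff equation gives $\alpha\beta(\phi(s)^2-4)=\phi(s)^2$. So $y_l/\mu^l\to\alpha\neq0$. The $y_l$ can stay in one quadrant only if $\mu>0$, and then $\phi(s)>2$. ∎

**Proof of Theorems C(2) and D.**

*Step 1: the passing points.* Suppose the test never stops. The endpoints of its intervals have nonreal values, so by Lemma 9 no endpoint is kept forever. The intervals therefore form the ladder of an irrational number. So the passing points are exactly the points of the sets $P_\lambda$ with $\lambda$ irrational, together with the points $x(r,v)$ with $v\ge2$.

Let $W\subset\mathbb H$ be the open set on which the test reaches an escaping edge. By Lemmas 4(a) and 8, every mediant from then on has positive real part and modulus greater than $2$. So every $x\in W$ passes. If the test stops for such an $x$, then $x=x(r,v)$ with $v>2$, and so $x\in\mathcal R$.

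*Step 2: every passing point lies in $\overline{\mathcal R}$.* Only $P_\lambda$ with $\lambda$ irrational remains to be treated. The open set $G=\mathbb C^*-\overline{\mathcal R}$ is connected by (R1). By Lemma 3, $P_\lambda\cap G$ is closed in $G$.

Let $x\in P_\lambda\cap G$. Then $x\ne\mathfrak z(\lambda)$, so $x\in W$. On a disc about $x$ contained in $W\cap G$, the test never stops. By induction and connectedness, each of its decisions is constant on the disc. So the disc lies in $P_\lambda$.

Thus $P_\lambda\cap G$ is also open. It omits the real points of $G$, so it is empty.

*Step 3: the description of $P_\lambda$.* The open set $W$ lies in $\overline{\mathcal R}$, hence in $\mathcal R$ by (R1). So $P_\lambda-\mathcal R=\{\mathfrak z(\lambda)\}$.

By (R2), a point on the pleating ray of slope $\lambda$ is a limit of points $x(r_n,v_n)$ with $r_n\to\lambda$. By Lemma 3 it lies in $P_\lambda$. The rays cover $\mathcal R\cap\mathbb H$ and the sets $P_\mu$ are disjoint. So $P_\lambda\cap\mathcal R$ is exactly that ray.

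At $\mathfrak z(\lambda)$, the vertices $s$ of the hinges give elements $S_s$ with bounded nonreal traces $2-\phi(s)^2$. The group is free on its two generators. By (2), $\operatorname{tr}S_{p/q}$ has degree $q$ as a polynomial in $1/x$, so slopes with different denominators give nonconjugate elements. We obtain infinitely many loxodromic conjugacy classes of bounded length. A geometrically finite group has only finitely many. This proves C(2).

*Step 4: every $x\in\overline{\mathcal R}\cap\mathbb H$ passes.* By (R2), $x=\lim x(r_n,v_n)$ with $v_n>2$ and $r_n\to\lambda\in[0,1]$. If $\lambda$ is irrational, then $x\in P_\lambda$ by Lemma 3.

Suppose $\lambda$ is rational. We claim that $\phi_x(\lambda)\in[2,\infty)$. This is clear if $r_n=\lambda$ infinitely often. Otherwise, by symmetry, assume $r_n>\lambda$. Each Farey neighbour of $\lambda$ in $(\lambda,1]$ is then a right vertex for $r_n$ once $n$ is large. So Lemma 9 gives the claim.

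The claim excludes $\lambda=0$ and $\lambda=1$, since $\eta\in Q_-$. Now Lemma 3 gives $x=x(\lambda,v)$ with $v\ge2$.

Steps 2 and 4, together with (R1), prove Theorem D. ∎

## 6. Proof of Corollary E

Convergence and geometric infiniteness are part of Theorem C. By C(2), the set $\bigcap_j(\mathcal U_{e_j}-\mathcal R)$ contains no point other than $\mathfrak z(\lambda)$.

**The point lies in every thick region.** Fix $j\ge1$ and write $e_j=[p/q,p'/q']$. Let $\alpha$ be the slope used to define $\mathcal U_{e_j}$. It lies in the interior of $e_j$ and is not its mediant.

As $x\to0$ with $\arg x=\pi t$, formula (2) shows that $b_j/a_j$ has argument
$$\tfrac\pi2\big[(p'-q't)+(qt-p)\big]+o(1).$$
The bracket is affine in $t$ and equals $1/q$ and $1/q'$ at the endpoints of $e_j$. Since $j\geq 1$, it lies in $(0,1)$ on the interior of $e_j$.

Choose a compact interval $J$ in the interior of $e_j$, with $\alpha$ and $\lambda$ in the interior of $J$. Then a small sector $\{0<|x|<\varepsilon,\ \arg x\in\pi J\}$ lies in $\{z_j\in\mathbb H\}$.

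For $r=\alpha$, and for every rational $r$ near $\lambda$, the arc $P_r$ lies in $\{z_j\in\mathbb H\}$ and meets this sector. So all these arcs lie in $\mathcal U_{e_j}$. The point $\mathfrak z(\lambda)$ is a limit of points on these arcs, and it lies in the open set $\{z_j\in\mathbb H\}$. Hence $\mathfrak z(\lambda)\in\mathcal U_{e_j}$.

**The golden limit.** For $\lambda=(3-\sqrt5)/2$, every $e_j$ with $j\ge1$ is a hinge. Define $\phi^*$ to be $\sqrt3e^{-i\pi/6}$ at left vertices and $\sqrt3e^{i\pi/6}$ at right vertices. Then $\zeta_j^*=i\pi/3=F(i\pi/3)$, so $\phi^*$ satisfies (4) for all $j\ge1$.

Apply (6) to $h=\log\phi_{\mathfrak z(\lambda)}-\log\phi^*$. By Lemmas 2 and 4(b), $h$ is bounded. So $E_j$ is bounded and its increments tend to $0$. The first half of the segment from $i\pi/3$ to $\zeta_j$ stays in a compact subset of the strip, so the integral in (6) is bounded below.

Therefore $\Delta_j\to0$, and
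$$z_j=-e^{-2\zeta_j}\longrightarrow-e^{-2\pi i/3}=e^{i\pi/3}.\qquad∎$$

## References

- [ASWY] H. Akiyoshi, M. Sakuma, M. Wada, Y. Yamashita, *Punctured torus groups and 2-bridge knot groups I*, Lecture Notes in Math. 1909, Springer, 2007.
- [Bo] B. Bowditch, Markoff triples and quasifuchsian groups, *Proc. London Math. Soc.* 77 (1998).
- [Ch] E. Chesebro, Geometry for Kleinian groups generated by a parabolic pair, arXiv:2512.17044.
- [C+] E. Chesebro, J. Lanier, E. McQuire, J. Morgan, J. Purcell, H. Segerman, Volumes of ideal hyperbolic drums, arXiv:2602.22389.
- [Cho] Y.-E. Choi, Positively oriented ideal triangulations on hyperbolic three-manifolds, *Topology* 43 (2004).
- [El] A. Elzenaar, Expansion joints in hyperbolic manifolds, arXiv:2512.00879.
- [GF] F. Guéritaud, with an appendix by D. Futer, On canonical triangulations of once-punctured torus bundles and two-bridge link complements, *Geom. Topol.* 10 (2006).
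- [Gu] F. Guéritaud, Triangulated cores of punctured-torus groups, *J. Differential Geom.* 81 (2009).
- [GS] F. Guéritaud, S. Schleimer, Canonical triangulations of Dehn fillings, arXiv:0805.1359.
- [KS] L. Keen, C. Series, The Riley slice of Schottky space, *Proc. London Math. Soc.* 69 (1994).
- [KoS] Y. Komori, C. Series, The Riley slice revisited, arXiv:math/9810194.
- [LS] D. Lee, M. Sakuma, A variation of McShane's identity for 2-bridge links, arXiv:1112.5859.
- [NZ] W. Neumann, D. Zagier, Volumes of hyperbolic three-manifolds, *Topology* 24 (1985).
- [OM] K. Ohshika, H. Miyachi, Uniform models for the closure of the Riley slice, *Contemp. Math.* 510 (2010).
- [SW] M. Sakuma, J. Weeks, Examples of canonical decompositions of hyperbolic link complements, *Japan. J. Math.* 21 (1995).
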